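\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ssy}{\mathsf{y}}
\newcommand{\Res}{\mathop{\mathrm{res}}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title[Coefficients of $qq$-currents]
{A product formula for the coefficients of $qq$-currents of fermionic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, and Mukhin proved that the monomials of a finite simple $qq$-character of fermionic type can be given non-zero coefficients so that the resulting sum of vertex operators formally commutes with the screening operators. We give a short proof by writing the coefficients as a closed product and checking one identity. The argument applies to infinite $qq$-characters as well, and in any degree.

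As in the original proof, the coefficients are unique up to a common factor once residues are required to cancel along the graph of the character. We show by an example that this requirement cannot always be omitted.
\end{abstract}

\maketitle

\section{Introduction}
The currents of a deformed $W$-algebra, \cite{AKOS}, \cite{FR}, are sums of vertex operators which commute with screening operators. The list of vertex operators in such a sum is recorded by a $qq$-character, \cite{N}, \cite{KP}. When a list is produced by combinatorial rules, one still has to show that suitable coefficients exist.

For fermionic screening currents this was done by Feigin, Jimbo, and Mukhin. They defined tame $qq$-characters for an arbitrary deformed Cartan matrix of fermionic type, and their main theorem, \cite[Theorem 6.1]{FJM1}, attaches a current to each finite simple character. Characters of non-zero degree were later used to extend deformed $W$-algebras, \cite{FJM2}. For the bosonic screenings of \cite{FR}, Assakaf recently obtained an analogous result by proving that a recursive algorithm for the coefficients is well defined, \cite{A}. In the fermionic case we know of no proof other than the original one.

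The difficulty is that the equations for the coefficients are overdetermined. Each edge in the graph of the character prescribes the ratio of two coefficients, and the graph has cycles. In \cite{FJM1} the ratios are multiplied along a path. The result is a rational function of auxiliary variables, specialized in the order given by the path at a point where its factors may have zeros and poles. Two orders of specialization are then compared by counting the vanishing factors and keeping track of a sign and of powers of the spectral parameters.

\medskip

Our proof needs none of these steps. The ratio on an edge is, up to a constant, a product of values of the function $g(x)=(1-qx)/(q-x)$, and neither the zero nor the pole of $g$ takes part in it. We are therefore free to redefine $g$ to be $1$ at these two points. This keeps the identity $g(x)g(x^{-1})=1$, and now the edge equation makes sense for every monomial and every affine root, whether or not they form an edge. The enlarged system has an explicit solution, which is checked by substitution, see Theorem \ref{main thm}.

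The setting and the edge equations are taken from \cite{FJM1}, and so is the residue computation for one block, which we repeat in Lemma \ref{local lem}. Products over pairs of roots appear in the proof in \cite{FJM1} and are typical of instanton formulas, \cite{N}, \cite{KP}. Discarding vanishing factors is also customary in instanton counting, where it may have to be supplemented by a sign rule, see for example \cite{KN}. What we add is the observation that if the whole factor $g$ is discarded, then no correction is needed, for any Cartan matrix of fermionic type.

\medskip

The uniqueness assertion in \cite[Theorem 6.1]{FJM1} needs a comment. What is proved there, and here, is uniqueness among the coefficients for which residues cancel along the edges of the graph. One could also read the assertion as uniqueness among all coefficients which give a current commuting with the screening operators. This holds under an extra hypothesis, see Proposition \ref{unique prop}, but is false in general, see Section \ref{sec counter}.

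\medskip

Section \ref{sec qq} recalls the combinatorial definitions. Section \ref{sec free} introduces the vertex operators, and the whole proof of the theorem is contained in Section \ref{sec boson}. Two examples are given in Section \ref{sec examples}.

\section{The $qq$-characters}\label{sec qq}
The definitions in this section are those of \cite[Section 2]{FJM1}.

\subsection{Monomials and affine roots}
Let $\Gamma$ be the group of Laurent monomials in finitely many variables $q,q_1,q_2,\dots$. We call its elements labels. Fix a finite set $I$ of colors and labels $\sigma_{ij}=\sigma_{ji}$, $i,j\in I$, such that $\sigma_{ii}=q$ and the Cartan matrix $C=(\sigma_{ij}-\sigma_{ij}^{-1})$ has non-zero determinant.

A monomial is a finite product
$$
m=\prod_{i\in I,\ a\in\Gamma}Y_{i,a}^{e_{i,a}},\qquad e_{i,a}=e_{i,a}(m)\in\Z,
$$
of commuting variables $Y_{i,a}$. It is generic if all its exponents are $0$ or $\pm1$. We set $\deg_i m=\sum_a e_{i,a}$. The affine roots are the degree zero monomials
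$$
A_{j,b}=\prod_{i\in I}Y_{i,\sigma_{ij}b}\,Y_{i,\sigma_{ij}^{-1}b}^{-1}\qquad (j\in I,\ b\in\Gamma).
$$
They are multiplicatively independent. Indeed, $\prod A_{j,b}^{v_{j,b}}=1$ means that $C$ annihilates the vector $(\sum_b v_{j,b}\,b)_{j\in I}$, whose entries lie in the integral domain $\Z[\Gamma]$.

\subsection{Blocks and graphs}
A block of color $i$ and length $k+1$, with nodes $x_j=q^{2j}x_0\in\Gamma$, $0\le j\le k$, is a sum $m_0+\dots+m_k$ of generic monomials such that
\begin{itemize}
\item $m_{j+1}=m_jA_{i,qx_j}^{-1}$ for $0\le j<k$;
\item the color $i$ part of $m_j$ is $\bar m\prod_{l\neq j}Y_{i,x_l}$, where $\bar m$ is a product of variables $Y_{i,b}^{-1}$ in which no $b$ is a node.
\end{itemize}
Blocks are mutually generic if no variable occurs in two of them. A (tame) $qq$-character is a finite or countable sum $\chi$ of monomials which, for each color $i$, can be written as a sum of products of mutually generic blocks of color $i$. It is simple if it cannot be split into a sum of two non-zero $qq$-characters.

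We fix one such decomposition for each color. The monomials of $\chi$, counted with multiplicity, are called terms. In one of the products of color $i$, choose a block of length at least two, and choose one monomial from each of the other blocks. Multiplying the block by these monomials, we get a sequence of terms of $\chi$, which we call a row of color $i$. The nodes of the row are those of the chosen block.

The graph of $\chi$ has the terms as its vertices. It has an edge $m\xrightarrow{i,a}m'$ whenever $m$ and $m'=mA_{i,a}^{-1}$ are consecutive terms in a row of color $i$. All terms of a product of blocks lie in one connected component, so any union of components is a $qq$-character. Hence the graph of a simple $qq$-character is connected.

\section{Free field realization}\label{sec free}
We now give $q,q_1,q_2,\dots$ non-zero complex values and fix their logarithms. As the construction in \cite{FJM1} requires, $q$ is not a root of unity, the matrices $(\sigma_{ij}^n-\sigma_{ij}^{-n})$, $n\neq0$, are invertible, and distinct labels occurring in $\chi$ have distinct values.

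\subsection{Vertex operators}
Write $\sigma_{ij}=q^{k_{ij}}$ and suppose first that $K=(k_{ij})$ is invertible. Set $k^{(n)}_{ij}=(\sigma_{ij}^n-\sigma_{ij}^{-n})/(q^n-q^{-n})$ for $n\neq 0$, and $k_{ij}^{(0)}=k_{ij}$. The Heisenberg algebra has generators $\sss_{i,n}$, $Q_{\sss_i}$, whose only non-trivial commutators are
$$
[\sss_{i,n},\sss_{j,-n}]=-k^{(n)}_{ij}/n\quad (n\neq0),\qquad [\sss_{i,0},Q_{\sss_j}]=k_{ij}.
$$
Define dual generators by $\sss_{i,n}=-\sum_jk^{(n)}_{ij}\ssy_{j,n}$ and $Q_{\sss_i}=-\sum_jk_{ij}Q_{\ssy_j}$. Then
\begin{equation}\label{dual}
[\sss_{i,n},\ssy_{j,-n}]=\delta_{ij}/n\quad (n\ne0),\qquad
[\sss_{i,0},Q_{\ssy_j}]=[\ssy_{i,0},Q_{\sss_j}]=-\delta_{ij}.
\end{equation}
The screening currents $S_i(z)$ and the vertex operators $V_m(z)$ are given by
\begin{gather*}
S_i(z)=e^{Q_{\sss_i}}z^{\sss_{i,0}}\no{e^{\sum_{n\neq0}\sss_{i,n}z^{-n}}},\qquad
Y_i(z)=e^{Q_{\ssy_i}}z^{\ssy_{i,0}}\no{e^{\sum_{n\neq0}\ssy_{i,n}z^{-n}}},\\
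V_m(z)=\no{\prod_{i,a}Y_i(az)^{e_{i,a}(m)}}.
\end{gather*}

Two properties of these operators enter the proof. First, the definition of the dual generators gives
\begin{equation}\label{root}
V_{mA_{i,a}^{-1}}(z)=\no{V_m(z)\,S_i(qaz)\,S_i(q^{-1}az)^{-1}}.
\end{equation}
Second, let $d=\deg_im$ and
$$
f_{i,m}(w)=\prod_b(w-b)^{-e_{i,b}(m)}.
$$
By \eqref{dual}, both $S_i(w)V_m(z)$ and $(-1)^dV_m(z)S_i(w)$ are equal to the normally ordered product times $z^{-d}f_{i,m}(w/z)$, expanded at $w=\infty$ and at $w=0$ respectively. If $m$ is generic, the poles of $f_{i,m}$ are simple, and for the screening operator $S_i=\int S_i(w)dw$ we get
\begin{equation}\label{comm}
[S_i,V_m(z)]=z^{1-d}\sum_{a:\ e_{i,a}(m)=1}\ \Res_{w=a}f_{i,m}(w)\no{S_i(az)V_m(z)}.
\end{equation}
The integral is formal, as in \cite{FJM1}, and for odd $d$ the bracket is the anticommutator.

\medskip

\noindent{\it Remark.}
If $K$ is degenerate, extra zero modes are adjoined so that \eqref{dual}, and hence \eqref{comm}, still holds, see \cite[Section 6.1]{FJM1}. The right side of \eqref{root} then acquires the factor $q^{-2\zeta_i}$, where $\zeta_i=\sss_{i,0}+\sum_jk_{ij}\ssy_{j,0}$. This factor commutes with the screening currents and is a non-zero scalar on each Fock space. Since the affine roots are independent, it is removed by rescaling the $V_m(z)$. Like \cite[Section 6.2]{FJM1}, we use \eqref{root} in all cases. \qed

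\subsection{Bosonization}\label{sec boson}
Attach a number $c_m$ to each term $m$ of a $qq$-character $\chi$, and consider the current
$$
T(z)=\sum_m c_mV_m(z).
$$
By \eqref{comm}, the bracket $[S_i,T(z)]$ has one summand $(m,a)$ for each term $m$ and each label $a$ with $e_{i,a}(m)=1$. For a row $m_0,\dots,m_k$ of color $i$ with nodes $x_0,\dots,x_k$, and for $j<l$, we say that the summands $(m_j,x_l)$ and $(m_l,x_j)$ form a pair. The pairs with $l=j+1$ correspond to the edges of the graph.

A positive power $Y_{i,a}$ in a term comes from exactly one block, so every summand belongs to exactly one pair. Thus, if all pairs cancel, then $T(z)$ formally commutes with the screening operators: $[S_i,T(z)]=0$ for all $i$. For infinite $\chi$ this pairwise cancellation is what we mean by formal commutation.

Define $g:\C^\times\to\C^\times$ by
$$
g(x)=\frac{1-qx}{q-x}\quad (x\neq q^{\pm1}),\qquad g(q)=g(q^{-1})=1.
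$$
Then
\begin{equation}\label{inversion}
g(x)g(x^{-1})=1\qquad \text{for all } x\in\C^\times.
\end{equation}
For $i\in I$ and $a\in\Gamma$, define a homomorphism from the group of monomials to $\C^\times$ by
$$
\phi_{i,a}(m)=\prod_b g(b/a)^{e_{i,b}(m)}.
$$

\begin{lem}\label{local lem}
If the pairs corresponding to edges cancel, then all pairs cancel. The pair corresponding to an edge $m\xrightarrow{i,a}m'$ cancels if and only if
\begin{equation}\label{edge}
c_{m'}=-q^{1-\deg_im}\,\phi_{i,a}(m)\,c_m.
\end{equation}
\end{lem}
\begin{proof}
In a row we have $f_{i,m_j}(w)=(w-x_j)h(w)$, where $h$ does not depend on $j$. Since the blocks are mutually generic, $h$ has a simple pole at each node $x_l$, with residue $h_l\neq0$. By \eqref{root}, the operator
$$
\no{S_i(x_lz)V_{m_j}(z)}=\no{S_i(x_lz)S_i(x_jz)S_i(x_0z)^{-1}V_{m_0}(z)}
$$
is symmetric in $j$ and $l$. Apart from the power of $z$, its coefficient in the sum of the pair is $(x_l-x_j)(c_{m_j}h_l-c_{m_l}h_j)$. So the pair cancels exactly when $c_{m_j}/h_j=c_{m_l}/h_l$, and the first claim follows.

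On an edge $m\xrightarrow{i,a}m'$, the exponents of $Y_{i,qa}$, $Y_{i,q^{-1}a}$ are $1,0$ in $m$ and $0,1$ in $m'$. The other exponents of color $i$ agree, and their sum is $\deg_im-1$. Therefore
$$
\frac{\Res_{w=qa}f_{i,m}(w)}{\Res_{w=q^{-1}a}f_{i,m'}(w)}
=\prod_{b\neq q^{\pm1}a}\Bigl(\frac{q^{-1}a-b}{qa-b}\Bigr)^{e_{i,b}(m)}
=q^{1-\deg_im}\phi_{i,a}(m),
$$
because the fraction in parentheses is $q^{-1}g(b/a)$ and $g(q^{\pm1})=1$. This gives \eqref{edge}.
\end{proof}

Now let $\chi$ be simple and choose any term $m_*$. Since the graph is connected and the affine roots are independent, each term can be written uniquely as a finite product
$$
m=m_*\prod_{i,a}A_{i,a}^{-v_{i,a}},\qquad v_{i,a}\in\Z.
$$
Set $\lambda_{i,a}=-q^{1-\deg_im_*}\phi_{i,a}(m_*)$.

\begin{thm}\label{main thm}
Let $\chi$ be a simple $qq$-character, finite or infinite. The current $T_\chi(z)=\sum_mc_mV_m(z)$ with the non-zero coefficients
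\begin{equation}\label{formula}
c_m=\prod_{i,a}\lambda_{i,a}^{v_{i,a}}\ \prod_{i,a}\prod_{j,b}\,g\Bigl(\frac{b}{\sigma_{ij}a}\Bigr)^{v_{i,a}v_{j,b}}
\end{equation}
formally commutes with all screening operators $S_i$, $i\in I$. Up to a common factor, these are the only coefficients for which the pairs corresponding to edges cancel.
\end{thm}
\begin{proof}
By \eqref{inversion} and the definition of the affine roots,
$$
g\Bigl(\frac{b}{\sigma_{ij}a}\Bigr)\,g\Bigl(\frac{a}{\sigma_{ij}b}\Bigr)
=\frac{g(\sigma_{ij}^{-1}b/a)}{g(\sigma_{ij}b/a)}=\phi_{i,a}(A_{j,b}^{-1}).
$$
Along an edge $m\xrightarrow{i,a}m'$ the exponent $v_{i,a}$ increases by one and the others do not change. Since $\sigma_{ij}=\sigma_{ji}$ and $g(\sigma_{ii}^{-1})=1$, formula \eqref{formula} gives
$$
\frac{c_{m'}}{c_m}=\lambda_{i,a}\prod_{j,b}\phi_{i,a}(A_{j,b}^{-1})^{v_{j,b}}=-q^{1-\deg_im}\phi_{i,a}(m).
$$
This is \eqref{edge}, so all pairs cancel by Lemma \ref{local lem}. Conversely, on a connected graph the equations \eqref{edge} determine all coefficients from $c_{m_*}$.
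\end{proof}

\subsection{A complement on uniqueness}
Often the cancellation of pairs is forced by commutation with the screening operators. Here is a sufficient condition which can be read off the graph.

\begin{prop}\label{unique prop}
Let $\chi$ be finite and simple. Suppose that, for each $i$, any two terms whose ratio lies in the group generated by the roots of color $i$ belong to the same product of blocks of color $i$. Then every current $\sum_mc_mV_m(z)$ which formally commutes with all $S_i$ is a multiple of $T_\chi(z)$.
\end{prop}
\begin{proof}
Let $U=\no{S_i(az)V_m(z)}$ be the operator in the summand $(m,a)$. For $n>0$ and $j\neq i$ we have
\begin{align*}
[\ssy_{j,n},U]&=\frac{z^n}{n}\Bigl(\kappa_{j,n}+(q^n-q^{-n})\sum_bv_{j,b}\,b^n\Bigr)U,\\
[\sss_{i,n},U]&=\frac{z^n}{n}\Bigl(\sum_{b\neq a}e_{i,b}(m)\,b^n\Bigr)U,
\end{align*}
where $\kappa_{j,n}$ depends only on $m_*$. By the Vandermonde determinant, the first family of eigenvalues determines all $v_{j,b}$ with $j\neq i$, and hence the product of blocks containing $m$. The second family determines the color $i$ part of $mY_{i,a}^{-1}$. This monomial misses two nodes of one block and one node of every other block of length at least two, and the missing nodes specify the pair.

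Thus the operators of different pairs have different joint eigenvalues, so they are linearly independent. Each pair must then cancel, and Theorem \ref{main thm} applies.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{The case of D$(2,1;\alpha)$}
Let $I=\{1,2,3\}$, $q_3=(qq_1q_2)^{-1}$, and $\sigma_{12}=q_3$, $\sigma_{13}=q_2$, $\sigma_{23}=q_1$. The adjoint $qq$-character of \cite[Section 4.1]{FJM1} has $18$ terms, among them
$$
m_*=\prod_{i=1}^3Y_{i,q_i^{-1}}Y_{i,q_i}^{-1},\qquad m_*A_\beta^{-1},\qquad
m_*A_\beta^{-1}A_\gamma^{-1},\qquad m_*A_\beta^{-1}A_\gamma^{-1}A_\delta^{-1},
$$
where $\beta=(1,q^{-1}q_1^{-1})$, $\gamma=(2,q^{-1}q_2^{-1})$, $\delta=(3,q^{-1}q_3)$. With $t_i=g(qq_i^2)$ we have
$$
\lambda_\beta=-q/t_1,\qquad \lambda_\gamma=-q/t_2,\qquad \lambda_\delta=-q\,g(qq_3^{-2})/g(q).
$$
The sets $\{\beta,\gamma\}$, $\{\beta,\delta\}$, $\{\gamma,\delta\}$ contribute $t_1t_2$, $g(q)/t_2$, $g(q)/t_1$ to the double product in \eqref{formula}. Note that the redefined value $g(q)=1$ does occur. The four coefficients are
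$$
1,\qquad -q/t_1,\qquad q^2,\qquad -q^3g(qq_3^{-2})/(t_1t_2).
$$
After division by $q^3$ they agree with $c^{18}_1,c^{18}_2,c^{18}_5,c^{18}_8$ in \cite[Section 6.5]{FJM1}.

\subsection{The case of two non-interacting fermions}\label{sec counter}
We show that the conclusion of Proposition \ref{unique prop} fails for some finite simple $qq$-characters of degree zero. Let $I=\{1,2\}$, $\sigma_{12}=1$, and
$$
m_{rs}=Y_{1,q^{2r}}Y_{1,q}^{-1}\,Y_{2,q^{2s}}Y_{2,q}^{-1}.
$$
Let $\chi$ be the sum of $m_{rs}$ over the twelve cells $(r,s)$ of the square $\{0,1,2,3\}^2$ which are not corners.

Each term has exactly one positive power of each color. Hence the products of blocks contained in $\chi$ are the dominoes $m_{r+1,s}+m_{rs}$ for color $1$, and $m_{r,s+1}+m_{rs}$ for color $2$. The twelve cells have exactly one tiling by horizontal dominoes and exactly one by vertical dominoes. So $\chi$ is a $qq$-character with a unique graph. This graph is the cycle
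$$
10,\ 20,\ 21,\ 31,\ 32,\ 22,\ 23,\ 13,\ 12,\ 02,\ 01,\ 11,\ 10.
$$
A splitting of $\chi$ into two $qq$-characters would give a disconnected graph, so $\chi$ is simple.

The central cells form another simple $qq$-character, $\chi'=m_{11}+m_{12}+m_{21}+m_{22}$. By Theorem \ref{main thm}, the current $T_\chi(z)+t\,T_{\chi'}(z)$ formally commutes with $S_1$ and $S_2$ for every $t\in\C$. These currents are pairwise non-proportional, and for all but finitely many $t$ all twelve coefficients are non-zero.

\end{document}
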